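# Exact Equivalent Nonlinearity of Gyrotron Rogue Waves: Pulse Shape and the Limit of Self-Similarity

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The peak power of simulated gyrotron rogue waves depends logarithmically on their duration. A scaling argument has associated this relation with a Schrödinger equation with exponential nonlinearity. We replace that argument by an exact correspondence: every smooth, bounded, nonincreasing dependence of duration on power is realized by the solitons of exactly one focusing nonlinearity. For the gyrotron relation, this nonlinearity is logarithmic at low power and grows exponentially at high power. The purely exponential equation overestimates the pulse shortening by a factor of at least 2.5. The reconstructed equation also gives, without further parameters, a pulse shape close to the Peregrine profile. For the original gyrotron equations, we prove that the output power is bounded uniformly in time, provided the axial electron momenta stay away from zero. Under this condition the self-similar relation must terminate.

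## I. INTRODUCTION

In a gyrotron, electrons gyrating in a static magnetic field transfer their energy to a waveguide mode near cutoff [1]. Far above the starting current, the simulated radiation contains rare spikes with hundreds of times the mean power. They are known as gyrotron rogue waves [2,3].

The theory of rogue waves rests largely on the cubic nonlinear Schrödinger equation (NLSE) and its Peregrine breather [4]. For this equation, limiting extreme profiles [5,6] and the structure of random extreme events [7] have been studied in detail. Approximate breathers are available for other orders of nonlinearity [8]. In these works, as in calculations of width–intensity curves of optical solitons [9,10], the nonlinearity is given in advance.

Rozental, Slunyaev, Ginzburg, Sergeev and Zotova [11] proposed to infer it from the spikes. Let $\rho$ be the peak power divided by the mean power, and $\Delta\tau$ the full width at half maximum. Their fit for $10<\rho\lesssim250$ reads

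$$\Delta\tau=\tau_0e^{-\rho/\rho_0},\qquad \rho_0=181,\quad \tau_0=e^{-40/181}.\tag{1}$$

By comparing orders of magnitude, they assigned an "equivalent" equation to (1). For second-order dispersion, the case considered here, it is

$$iq_\xi+f(|q|^2)\,q+q_{\tau\tau}=0\tag{2}$$

with $f(s)=\alpha e^{2s/\rho_0}$. Three questions remained open. No solution of (2) was shown to obey (1). The observed closeness of the spikes to the Peregrine shape was unexplained. Finally, a mechanism limiting the gyrotron power was postulated but not identified.

In this paper, we address all three. Section II proves the power limitation from the gyrotron equations. A simpler version of them was analyzed in [12], but we know of no earlier bound uniform in time. Sections III and IV contain the main result: existence and uniqueness of the equivalent nonlinearity, with explicit two-sided bounds on it and on the pulse shape. We take the balance of nonlinearity and dispersion assumed in [11] to mean that a spike has the profile of a soliton of (2).

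## II. LIMITATION OF ROGUE WAVE POWER IN GYROTRONS

The model of [2,11] couples the field $a(Z,\tau)$ on $0\le Z\le L$ to the transverse and axial electron momenta $p$ and $p_\parallel$:

$$a_\tau+ia_{ZZ}=iI_0J,\qquad J=\frac1{2\pi}\int_0^{2\pi}\frac{p}{p_\parallel}\,d\theta_0,$$

$$\mathcal Dp+\frac{i\nu p}{p_\parallel}=\frac{ia}{p_\parallel}+\varepsilon a_Z,\qquad \mathcal Dp_\parallel=-g_0^2\varepsilon\,\frac{\operatorname{Re}(p^*a_Z)}{p_\parallel}.\tag{3}$$

Here $\mathcal D=\partial_Z+\mu\partial_\tau$ is the derivative along a trajectory, $\mu=g_0^2/4$, $\varepsilon=\beta_{\perp0}^2/2$, and

$$w=|p|^2+p_\parallel^2/g_0^2,\qquad \nu=\Delta+w-1-g_0^{-2}.$$

The constants $I_0$, $g_0$, $\beta_{\perp0}$ and $\Delta$ are the current parameter, pitch factor, initial transverse velocity and detuning. At $Z=0$ we have $p=e^{i\theta_0}$, $p_\parallel=1$ and $a=0$. The output power $P(\tau)$ is a constant multiple of $\operatorname{Im}(aa_Z^*)$ at $Z=L$. Initially $a=a_0\sin(\pi Z/L)$, and the momenta are bounded.

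The radiation condition at $Z=L$ means that the field continues freely into the initially empty region $Z>L$. Therefore

$$a=a^{(0)}+iI_0\int_0^\tau\!\!\int_0^LK(Z,Z',t)\,J(Z',\tau-t)\,dZ'dt,\tag{4}$$

where

$$K=k(Z-Z',t)-k(Z+Z',t),\qquad k(x,t)=(-4\pi it)^{-1/2}e^{-ix^2/4t}.$$

The free wave $a^{(0)}$ is bounded and uniformly continuous, since the odd extension of the initial field has an integrable Fourier transform. The derivative of this extension has bounded variation and Fresnel integrals are bounded, so $a_Z^{(0)}$ is bounded too. By the explicit form of $k$, it is uniformly continuous on $[0,L]$ for $\tau\ge1$.

We consider solutions for which $a$, $a_Z$ and the momenta are bounded on finite time intervals, with $a$ and $a_Z$ continuous for $\tau>0$. Equations (3) presuppose forward-moving electrons, and we assume $p_\parallel\ge p_0>0$. This holds automatically in the reduced model with $\varepsilon=0$ and $p_\parallel\equiv1$.

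*Under these conditions, $P(\tau)$ is bounded for all $\tau>0$ and uniformly continuous for $\tau\ge1$. In particular, the durations of spikes exceeding any fixed positive power at $\tau\ge1$ have a positive lower bound.*

To prove this, fix $T$ and let $X^2\ge1$ be the supremum of $w$ over all electrons for $\tau\le T$. Constants $C$ below do not depend on $T$.

*The field.* We have $|J|\le X/p_0$ and

$$|K|=(\pi t)^{-1/2}\left|\sin\frac{ZZ'}{2t}\right|\le\min\left(t^{-1/2},\,L^2t^{-3/2}\right).$$

The right side is integrable over $t>0$. Hence $K$, as an element of $L^1(dZ'dt)$, depends continuously on $Z$ and on shifts of $t$. By (4), $|a|\le CX$. Moreover, along a trajectory $a$ changes by at most $X\omega(\delta)$ over a distance $\delta$, where $\omega$ is independent of $T$ and tends to zero with $\delta$.

*The electrons.* On a given trajectory, let $\bar a$ be the moving average of $a$ over a length $\delta\le1$, with $a$ continued by its end values. Then

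$$|\bar a|\le CX,\qquad |a-\bar a|\le X\omega(\delta),\qquad |\mathcal D\bar a|\le CX/\delta.$$

Equations (3) give $\mathcal Dw=2\operatorname{Re}(iap^*)/p_\parallel$. Multiplying by $\nu/2$ and using the conjugate equation for $p$, we obtain

$$\mathcal D\frac{\nu^2}{4}=\operatorname{Re}\left[(a-\bar a)\frac{i\nu p^*}{p_\parallel}\right]+\operatorname{Re}\left[\bar a\left(\mathcal Dp^*+\frac{ia^*}{p_\parallel}-\varepsilon a_Z^*\right)\right].\tag{5}$$

To handle $a_Z$, put $\Psi=\int_{\tau_1}^\tau a\,d\tau'$, where $\tau_1$ is the starting time of the trajectory and $\tau-\tau_1\le\mu L$. The field equation gives

$$\Psi_{ZZ}=I_0\int_{\tau_1}^\tau J\,d\tau'+i\,[a(\tau)-a(\tau_1)].$$

Thus $\Psi$ and $\Psi_{ZZ}$, and consequently $\Psi_Z$, are bounded by $CX$. Also, $\mu a_Z=\mathcal D\Psi_Z-\Psi_{ZZ}$.

We integrate (5) along the trajectory, transferring $\mathcal D$ from $p^*$ and $\Psi_Z^*$ to $\bar a$. Since $|\nu|\le CX^2$ and $w^2\le2\nu^2+C$, taking the supremum gives

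$$X^4\le C\omega(\delta)X^4+CX^2/\delta.\tag{6}$$

Choosing $\delta$ with $C\omega(\delta)\le1/2$ yields $X^2\le2C/\delta$. Hence $w$, $J$ and $a$ are bounded independently of $T$.

*The power.* Let $X_1=\sup_{\tau\le T}|a_Z|$. By (3), $|\mathcal DJ|\le C(1+X_1)$. We split (4) at $t=\eta\le1$. Since $|K_Z|\le Ct^{-3/2}$, the part $t>\eta$ contributes at most $C\eta^{-1/2}$ to $a_Z$, and this contribution is uniformly continuous in $\tau$.

For the other part, put $Q=\int_0^tK_Z\,dt'$. It is a constant multiple of $\Phi(Z-Z',t)-\Phi(Z+Z',t)$, where

$$\Phi(x,t)=\operatorname{sgn}x\int_{|x|/2\sqrt t}^\infty e^{-ir^2}dr,\qquad |\Phi|\le C\min\left(1,\sqrt t/|x|\right).$$

For $t\le1$, therefore, $|Q|\le C$ and $\int|Q|\,dZ'\le Ct^{1/4}$. The variation of $Q$ in $Z'$ is at most $Ct^{-1/2}$. After integration by parts in $t$, the contribution to $a_Z$ equals $iI_0$ times

$$\int_0^LQJ\big|_{t=\eta}\,dZ'+\frac1\mu\int_0^\eta\!\!\int_0^LQ\,(\mathcal DJ-J_{Z'})\,dZ'dt,$$

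with $\eta$ replaced by $\tau$ if $\tau<\eta$. We integrate the last term by parts in $Z'$. These steps are justified by first smoothing $J$ in $\tau$, which commutes with $\mathcal D$. The result is bounded by $C\eta^{1/4}+C\eta X_1$.

Thus $X_1\le C\eta^{-1/2}+C\eta X_1$, and a small fixed $\eta$ bounds $X_1$. Letting $\eta\to0$ then shows that $a_Z(L,\tau)$ is a uniform limit of uniformly continuous functions for $\tau\ge1$. This proves the statement.

The limiting mechanism is the relativistic shift of the gyrofrequency. Because $\nu$ grows with the electron energy $w$, the left side of (6) is quartic in $X$, while the field grows at most linearly in $X$. In a regime with positive mean power, relation (1) can therefore hold only over a finite range.

## III. RECONSTRUCTION OF THE NONLINEARITY FROM THE POWER–DURATION RELATION

Let $f$ be continuous for $s>0$ and integrable at zero. As in the classical theory of solitons with arbitrary nonlinearity [13], we use its mean value. With $y=\ln\rho$, put

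$$G(y)=e^{-y}\int_0^{e^y}f(s)\,ds,\qquad g=G',\qquad D(y,t)=G(y)-G(y-t).$$

Then $f(e^y)=G+g$. We call $f$ focusing if $g>0$, which holds for every strictly increasing $f$. Adding a constant to $f$ changes only the phase of $q$.

A soliton $q=U(\tau)e^{i\lambda\xi}$ of peak power $\rho$ satisfies $U'^2=U^2[\lambda-G(\ln U^2)]$, with $\lambda=G(y)$. Its power falls to $\rho e^{-t}$ at

$$2|\tau|=\int_0^tD(y,r)^{-1/2}dr.\tag{7}$$

The solitons therefore have a prescribed duration $\Delta\tau=W(y)$ precisely when

$$\int_0^h\frac{dt}{\sqrt{G(y)-G(y-t)}}=W(y),\qquad h=\ln2.\tag{8}$$

This resembles Abel's problem of finding a potential from the period of oscillations [14]. Here, however, the data depend on the amplitude rather than the energy, and both limits of integration move. The problem is thus nonlinear and contains a delay.

*Let $W>0$ be smooth and nonincreasing, with $W_0=W(-\infty)<\infty$. Then there is a focusing nonlinearity satisfying (8), unique up to an additive constant. It is smooth for $s>0$, and $g\ge c=4h/W_0^2$. Uniqueness also holds on every half-line $y\le y_1$.*

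*An a priori bound.* Every continuous increasing solution satisfies

$$D(y,h)\le 8h^2/W(y)^2.\tag{9}$$

Indeed, suppose $D(y,h)>2h\Lambda>0$. The maximum of $G(z)-\Lambda z$ on $[y-2h,y]$ is then attained at some $z>y-h$. There $D(z,t)\ge\Lambda t$ for $t\le h$. Hence $W(y)\le W(z)\le2\sqrt{h/\Lambda}$, which gives (9).

*Existence.* With $\delta=h/n$, consider

$$\delta\sum_{l=1}^n(G_j-G_{j-l})^{-1/2}=W(j\delta).\tag{10}$$

For $j\le-n^2$ set $G_j=c_nj\delta$, choosing $c_n$ so that (10) holds at $j=-n^2$. Then $c_n\to c$. For each larger $j$, the sum decreases from infinity to zero as $G_j$ increases from $G_{j-1}$, so it determines $G_j$.

All increments $G_j-G_{j-1}$ are at least $c_n\delta$. At a first violation, every difference $G_j-G_{j-l}$ would be smaller than $G_{j-1}-G_{j-1-l}$. The sum (10) would then increase, contrary to the monotonicity of $W$.

The proof of (9) also applies on the grid. The monotone step functions $G_{\lfloor y/\delta\rfloor}-G_0$ are thus locally uniformly bounded. By Helly's theorem, a subsequence converges at every point to a function $G$ with $D\ge ct$. Written as an integral over $t$, (10) has an integrand bounded by $(c_nt/2)^{-1/2}$. Dominated convergence gives (8).

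*Smoothness.* One-sided limits in (8) show that it remains true with $G(y)$ replaced by $G(y+0)$ or $G(y-0)$. These values must coincide, so $G$ is continuous. Its inverse $Y(E)$ is Lipschitz, with $0\le m=Y'\le1/c$.

Fix $y_0$ and $E_0=G(y_0)$. For $y_0<Y(E)<y_0+h$, Eq. (8) becomes

$$\int_{E_0}^E\frac{m(E')\,dE'}{\sqrt{E-E'}}=R(E),\qquad R(E)=W(Y(E))-\int_{Y(E)-h}^{y_0}\frac{dz}{\sqrt{E-G(z)}}.\tag{11}$$

Abel's inversion gives

$$Y(E)=y_0+\frac1\pi\int_{E_0}^E\frac{R(E')\,dE'}{\sqrt{E-E'}}.\tag{12}$$

Since $R$ is bounded and locally Lipschitz, $Y\in C^1$. Then $R\in C^1$ by its definition. Locally, $m$ is therefore a smooth function plus the half-order integral of a continuous one. Approximating the latter uniformly by smooth functions gives $m(E-r)-m(E)=o(\sqrt r)$.

Suppose $m(E)=0$. The first formula in (11) gives

$$R(E)-R(E-\delta)\le\int_0^\delta m(E-r)\,r^{-1/2}dr=o(\delta),$$

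so $R'(E)\le0$. The second gives $R'(E)=\frac12\int_{Y-h}^{y_0}(E-G)^{-3/2}dz>0$. This contradiction shows that $m>0$, so $G\in C^1$.

Now $G$ and $R$ have at least the local Hölder regularity of $Y$, while (12) gains any fraction of a derivative below one half [15]. Since $y_0$ is arbitrary, iteration gives $G\in C^\infty$. By (9), $f(e^y)=G+g$ is integrable at $s=0$ and has mean value $G$.

*Uniqueness.* Let $\tilde G$ be another solution for $y\le y_1$, and put $d=\tilde G-G$. We call $[y-h,y]$ a window. If $d$ takes its maximum or minimum over a window at the right end, then $\tilde D-D$ has one sign. By (8), $d$ is then constant on that window. Applying this at the leftmost point where an extremum is attained, we find

$$\max_{[y-h,\,y_1]}d=\max_{[y-h,\,y]}d,\qquad \min_{[y-h,\,y_1]}d=\min_{[y-h,\,y]}d.\tag{13}$$

By (9) and (13), $d$ is bounded, and $d(x_n)\to\sup d$ along some sequence $x_n\to-\infty$.

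We use Ekeland's perturbation device [16]. Choose positive $\epsilon_n\to0$ with $\epsilon_n^2\ge\sup d-d(x_n)$, and let $z_n$ maximize $d(z)-\epsilon_n|z-x_n|$. Then

$$|z_n-x_n|\le\epsilon_n,\qquad d(z_n)\to\sup d,\qquad \tilde D(z_n,t)\ge D(z_n,t)-\epsilon_nt.$$

Both $D(z_n,t)^{-1/2}$ and $\tilde D(z_n,t)^{-1/2}$ are at most $[(c-\epsilon_n)t]^{-1/2}$. Their integrals tend to $W_0=\int_0^h(ct)^{-1/2}dt$, so both converge to $(ct)^{-1/2}$ in $L^1$. By monotonicity in $t$, $D$ and $\tilde D$ tend to $ct$ uniformly on $[0,3h/4]$.

Thus $d\to\sup d$ uniformly on $[z_n-3h/4,z_n]$. Repeating the argument from $z_n-h/2$ extends this to the whole window $[z_n-h,z_n]$. By (13), $d$ is constant, which completes the proof.

Equation (13) also controls the effect of incomplete data. Suppose two nonlinearities give the same durations only for $10\le\rho\le250$. Then $\tilde G-G$ varies no more over $5\le\rho\le250$ than over $5\le\rho\le10$. The uncertainty from the unmeasured low-power range is never amplified.

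## IV. EQUIVALENT NONLINEARITY OF THE GYROTRON. ROGUE WAVE SHAPE

Introduce the local exponent $\sigma=g'/g$, which equals 1 for the cubic NLSE. Let $\langle\cdot\rangle$ denote the average over $0<t<h$ with weight $D^{-1/2}/W$. Differentiating (8) gives

$$-2\frac{W'}{W}=\langle u\rangle,\qquad u(t)=\frac{D_y}{D}=\frac{\int_0^t\sigma(y-r)\,g(y-r)\,dr}{\int_0^tg(y-r)\,dr}.\tag{14}$$

We write $e_n(t)=(1-e^{-nt})/(nt)$. If $g$ increases, both $e^{-r}$ and $g(y-r)$ decrease in $r$, and Chebyshev's integral inequality gives

$$\frac{\int_0^te^{-r}g(y-r)\,dr}{\int_0^tg(y-r)\,dr}\ge e_1(t).\tag{15}$$

For $t\le h$ we have $e_1(t)\ge1/(2h)$.

We first test $f=\alpha e^{bs}$ with $\alpha,b>0$. Here $g=\alpha bs\int_0^1re^{bsr}dr$, so $\sigma\ge1+2bs/3$. By (14) and (15),

$$-\frac{d\ln\Delta\tau}{d\ln\rho}\ge\frac12+\frac{b\rho}{6h}.$$

Between $\rho=10$ and $\rho=250$, the solitons of every such equation shorten more than fivefold. For the value $b=2/\rho_0$ of [11], they shorten by at least $5e^{80/(181h)}\approx9.46$. Relation (1) requires $e^{240/181}\approx3.77$. The scaling argument fails here because it counts the constant part of $f$, which has no effect on the pulse.

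We now apply Sec. III to (1), continued by the same formula to all $\rho>0$. Then $c=4h/\tau_0^2$.

*The unique equivalent nonlinearity satisfies, at every power $s=e^y$,*

$$\frac{2s}{\rho_0}<\sigma<\frac{8s}{3\rho_0},\tag{16}$$

$$c\left(1+\frac{2s}{\rho_0}\right)e^{2s/\rho_0}<sf'(s)<c\left(1+\frac{8s}{3\rho_0}\right)e^{8s/(3\rho_0)}.\tag{17}$$

*Near zero, $f(s)-c\ln s$ is analytic. As $s\to\infty$, $f(s)$ lies between two positive multiples of $se^{2s/\rho_0}$.*

*Low power.* Put $\zeta=e^y/\rho_0$ and seek $g=c(1+\sum_{n\ge1}\gamma_n\zeta^n)$. Then $D=ct(1+\sum\gamma_ne_n\zeta^n)$. Let a bar denote the mean over $(0,h)$ with weight $t^{-1/2}$. Equation (8) becomes the recursion

$$\frac{\gamma_n\bar e_n}{2}=\frac{(-1)^{n+1}}{n!}+\sum_{j\ge2}\binom{-1/2}{j}\sum_{n_1+\dots+n_j=n}\gamma_{n_1}\cdots\gamma_{n_j}\,\overline{e_{n_1}\cdots e_{n_j}}.\tag{18}$$

Note that $e_n\le1$ and that $ne_n$ increases with $n$. Hence $\bar e_n\ge\bar e_1/n$. Since the largest $n_i$ is at least $n/j$, also $e_{n_1}\cdots e_{n_j}\le je_n$. The series $\sum|\gamma_n|\zeta^n$ is therefore majorized by the solution of

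$$\Gamma=\frac{2\zeta e^\zeta}{\bar e_1}+2\sum_{j\ge2}j\Gamma^j,\qquad \Gamma(0)=0,$$

which is analytic by the implicit function theorem. The series converges near zero, and by uniqueness on half-lines it represents the required solution:

$$f=c\left[\ln\zeta+\sum_{n\ge1}\left(1+\frac1n\right)\gamma_n\zeta^n\right]+\text{const}.$$

Since $1-h/6<\bar e_1<1$, the coefficient $\gamma_1=2/\bar e_1$ lies between 2 and 2.27. As $\sigma=\gamma_1\zeta+O(\zeta^2)$, (16) holds at low power.

*Continuation to all powers.* Put $v=2\zeta$. Relation (1) gives $W'/W=-v/2$ and $W''/W=v^2/4-v/2$. Differentiating (8) twice yields

$$\langle u\rangle=v,\qquad \left\langle D_{yy}/D\right\rangle=v^2+v+\tfrac32V,\qquad V=\langle(u-v)^2\rangle.\tag{19}$$

With $B=(1-e^{-t})\,g(y-t)/D$, we also have

$$D_{yy}=\sigma(y)g(y)-\sigma(y-t)g(y-t),\qquad g(y)-e^{-t}g(y-t)=D\,(u+B).$$

Suppose (16) first fails at $y$. Then $ve^{-t}\le\sigma(y-t)\le\frac43ve^{-t}$ for all $t\ge0$. In particular, $g$ increases up to $y$.

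If $\sigma(y)=v$, then $D_{yy}/D\le v(u+B)$. Since $D\ge tg(y-t)$, we have $B\le e_1<1$. Hence $\langle D_{yy}/D\rangle<v^2+v$, contradicting (19).

If $\sigma(y)=\kappa=4v/3$, then $D_{yy}/D\ge\kappa(u+B)$. By (14) and (15), $v/(2h)\le u\le\kappa$. Averaging $(\kappa-u)(u-v/(2h))\ge0$ gives $V\le\frac13v^2(1-1/(2h))$. Substituting in (19) and dividing by $v$, we obtain

$$1\ge\left(\frac3{16h}-\frac18\right)\kappa+\frac43\langle B\rangle.\tag{20}$$

From $\sigma\le\kappa$ it follows that $D\le g(y-t)(e^{\kappa t}-1)/\kappa$, and so

$$B\ge e_1(t)\,\frac{\kappa t}{e^{\kappa t}-1}.$$

Both factors are positive, decreasing and convex in $t$, and hence so is their product. The weight $D^{-1/2}$ decreases, so $\langle t\rangle\le h/2$. Jensen's inequality, followed by the tangent at $\kappa=2$ to the convex function $\kappa/(2^{\kappa/2}-1)$, gives

$$\langle B\rangle\ge\frac{(1-2^{-1/2})\,\kappa}{2^{\kappa/2}-1}\ge(1-2^{-1/2})\,[4h-(2h-1)\kappa].$$

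Thus (20) implies

$$1\ge0.145\,\kappa+\max(0,\;1.08-0.151\,\kappa).$$

The right side is at least 1.038 for $\kappa\le7$ and exceeds 1.015 for $\kappa>7$. This contradiction proves (16). Integrating (16) with $g(-\infty)=c$, and using $sf'=g(1+\sigma)$, gives (17).

*High power.* Since $\sigma\to\infty$, l'Hôpital's rule gives $G/g\to0$ and $D(y,t)/G(y)\to1$ for each $t>0$. Concavity of $D$ in $t$ gives $D\ge(t/h)D(y,h)$ for $t\le h$. Dominated convergence in (8) then yields $G\sim(h/\tau_0)^2e^{v}$. By (16) and l'Hôpital's rule, all limit points of $g/(vG)$ lie in $[1,4/3]$. This proves the last assertion, so the exponential of [11] is the leading factor of $f$ for $s\gg\rho_0$.

The duration law also determines the shape. Let $x=2|\tau|/\Delta\tau$, let $S(x)$ be the soliton power divided by its peak value, and put

$$S_0(x)=2^{-x^2},\qquad S_\kappa(x)=\left[\cosh\left(x\operatorname{arccosh}2^{\kappa/2}\right)\right]^{-2/\kappa}.$$

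By (7), these are the profiles for constant $g$ and for $g\propto e^{\kappa y}$. They are the known solitons of the logarithmic [17] and power-law [9] equations.

*For every $\kappa\ge8\rho/(3\rho_0)$ and every $x$, the value $S(x)$ lies between $S_0(x)$ and $S_\kappa(x)$.*

To see this, take two nonlinearities for which $g_1(y-r)/g_2(y-r)$ decreases in $r$. A monotone ratio of positive functions stays monotone when both are integrated from zero. Hence $D_1/D_2$ decreases in $t$, and the ratio of the widths (7) increases in $t$. The normalized widths agree at $t=h$. The first profile is therefore narrower above half maximum and wider below it. By (16), this applies to the pairs $(g,1)$ and $(e^{\kappa y},g)$, which proves the statement.

Table I compares these bounds with the normalized Peregrine profile [11],

$$\Pi(x)=\left[\frac{3-\gamma_P^2x^2}{3+3\gamma_P^2x^2}\right]^2,\qquad \gamma_P^2=\frac{3\sqrt2-3}{\sqrt2+3},$$

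whose main lobe ends at $x\approx3.26$.

Table I. Values of the explicit profiles. All equal 1 at $x=0$ and 1/2 at $x=1$.

| $x$ | 0.5 | 1.5 | 2 | 2.5 | 3 |
|---|---|---|---|---|---|
| Peregrine $\Pi$ | 0.832 | 0.233 | 0.086 | 0.022 | 0.002 |
| $S_0$ (all $\rho$) | 0.841 | 0.210 | 0.063 | 0.013 | 0.002 |
| $S_1$ ($\rho\le67$) | 0.828 | 0.248 | 0.111 | 0.048 | 0.020 |
| $S_2$ ($\rho\le135$) | 0.816 | 0.272 | 0.143 | 0.074 | 0.038 |
| $S_4$ ($\rho\le271$) | 0.795 | 0.301 | 0.180 | 0.107 | 0.064 |

At the tabulated points, the soliton differs from $\Pi$ by less than 3% of the peak power for $\rho\le67$, less than 6% for $\rho\le135$, and less than 10% for $\rho\le271$. The resemblance is eventually lost: since $D/G\to1$, Eq. (7) gives $S\to2^{-x}$ as $\rho\to\infty$. This is consistent with [11], where the averaged spike is close to $\Pi$ and departs from it at the highest powers.

Finally, the soliton energy is $N=\rho\int_0^\infty e^{-t}D^{-1/2}dt$. Hence

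$$\frac{d\ln N}{d\ln\rho}=1-\frac12\langle u\rangle_N,$$

where the average now has weight $e^{-t}D^{-1/2}$ on $t>0$. By (14)–(16), $ve_1<u<4v/3$. Chebyshev's inequality for the measure $e^{-t}dt$ gives $\langle e_1\rangle_N\ge\int_0^\infty e^{-t}e_1\,dt=\ln2$. Therefore

$$\frac{dN}{d\rho}>0\ \text{ for }\ \rho\le\frac{3\rho_0}{4}\approx136,\qquad \frac{dN}{d\rho}<0\ \text{ for }\ \rho\ge\frac{\rho_0}{\ln2}\approx261.\tag{21}$$

The propagation constant $G$ increases with $\rho$, so the second range violates the Vakhitov–Kolokolov stability condition $dN/dG>0$ [18]. The range reported in [11] ends near 250. This closeness is suggestive, but we have not shown that (21) causes the observed cutoff.

## V. CONCLUSION

A smooth, bounded, nonincreasing power–duration relation determines exactly one focusing equation of the form (2). This puts the diagnostic method proposed in [11] on an exact footing, also for systems other than gyrotrons. For the gyrotron relation, the nonlinearity obeys (17). Its solitons reproduce (1) exactly and have a nearly Peregrine shape over the observed range. Within the equivalent model, the shape reported in [11] is thus a consequence of the duration law.

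Relation (1) and its constants remain an input from the simulations of [11]. The soliton model does not describe the probability of spikes or their skewness. The bound of Sec. II is independent of that model, although we have not evaluated its constants. It shows that, as long as the axial momenta stay away from zero, relativistic detuning limits the output power at any current.

## DATA AVAILABILITY

No simulations were performed. The numbers in Table I are values of the elementary functions given in the text.
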